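\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{titlesec}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\titlelabel{\thetitle.\ }
\titleformat*{\section}{\normalsize\bfseries\centering}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Abelian groups admitting non-trivial\\ quasi-convex null sequences:
a short proof\thanks{{\em Mathematics Subject Classification}: Primary 22B05;
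Secondary 22A05, 22C05. {\em Keywords:} quasi-convex sets, quasi-convex null
sequences, maximally almost periodic groups, diagonally dominant matrices.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Dikranjan and Luk\'acs that a locally
compact abelian group $G$ has no non-trivial quasi-convex null sequence precisely
when $G[2]$ or $G[3]$ is open. It rests on one observation, valid in every abelian
topological group whose characters separate points: a null sequence of elements
of order at least $4$ has a quasi-convex subsequence. For every such group $G$, it
follows that these conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ has no non-trivial quasi-convex null sequence;
\item[(ii)] $G[2]$ or $G[3]$ is sequentially open in $G$.
\end{itemize}
This also answers two questions of Dikranjan and Luk\'acs.
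\end{abstract}

\section{Introduction}

The bipolar theorem describes the closed absolutely convex subsets of a locally
convex space in terms of linear functionals alone. Reading this description with
{\em characters} (continuous homomorphisms into $\T=\R/\Z$) in place of
functionals leads to Vilenkin's quasi-convex subsets of an abelian topological
group (cf.~\cite{Vilenkin}). The compact quasi-convex sets play a part in the
theory of Mackey group topologies (cf.~\cite{ChaMarTar}). The smallest infinite
ones come from convergent sequences, and even these have proved laborious to
construct.

All groups below are abelian, all group topologies are Hausdorff, and $0\in\N$.
We write $\pi\colon\R\to\T$ for the quotient map. The {\em representative} of
$t\in\T$ is the number in $(-\frac12,\frac12]$ that $\pi$ maps to $t$, and $|t|$ is
its absolute value. We put $\T_+=\{t\in\T \mid |t|\le\frac14\}$. For a topological
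group $G$, the group of its characters is denoted by $\widehat G$, and
$G[m]=\{g\in G\mid mg=0\}$. One calls $G$ {\em maximally almost periodic} (MAP) if
$\widehat G$ separates the points of $G$.

\begin{definition}
The {\em polar} and the {\em quasi-convex hull} of a set $E\subseteq G$ are
\[
E^\triangleright=\{\chi\in\widehat G\mid\chi(E)\subseteq\T_+\}
\quad\text{and}\quad
Q_G(E)=\{y\in G\mid\chi(y)\in\T_+\text{ for all }\chi\in E^\triangleright\}.
\]
One always has $E\subseteq Q_G(E)$, and $E$ is {\em quasi-convex} if equality holds.
\end{definition}

\begin{definition}
To a sequence $\{x_n\}_{n=0}^\infty$ in $G$ we attach the set
$S=\{0\}\cup\{\pm x_n\mid n\in\N\}$. The sequence is {\em quasi-convex} if $S$ is
quasi-convex, {\em non-trivial} if $S$ is infinite, and {\em null} if $x_n\to0$.
\end{definition}

\begin{example}\label{ex:known}
Explicit non-trivial quasi-convex null sequences are known in $\T$ and $\R$, in the
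$p$-adic integers $\mathbb{J}_p$ for all primes $p$, and in the products
$\prod_{k\in\N}\Z_{m_k}$ of cyclic groups of orders $m_k\ge4$
(cf.~\cite{DikLeo}, \cite{DikGL1}, and \cite{DikGL2}).
\end{example}

Our purpose is to give a short proof of the main result of \cite{DikGL2}.

\begin{Ltheorem}[Dikranjan and Luk\'acs]\label{thm:LCA}
Let $G$ be a locally compact abelian group. Then {\rm (i)--(iii)} below are
equivalent, and if $G$ is compact, then {\rm (i)--(v)} are equivalent:
\begin{itemize}
\item[\rm (i)] $G$ has no non-trivial quasi-convex null sequence;
\item[\rm (ii)] $G[2]$ or $G[3]$ is open in $G$;
\item[\rm (iii)] some compact open subgroup of $G$ is topologically isomorphic to
$\Z_2^\kappa$ or $\Z_3^\kappa$, where $\kappa$ is a cardinal;
\item[\rm (iv)] $G\cong\Z_2^\kappa\times F$ or $G\cong\Z_3^\kappa\times F$, where
$\kappa$ is a cardinal and $F$ is a finite group;
\item[\rm (v)] $2G$ or $3G$ is finite.
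\end{itemize}
\end{Ltheorem}

The proof in \cite{DikGL2}, the only earlier one that we know of, needs all the
groups of Example~\ref{ex:known}. The case of $\mathbb{J}_p$ with $p\ge5$ is settled
there by an analysis of $p$-adic digits, with a separate argument for $p=7$, while
$\T$, $\R$, $\mathbb{J}_2$, and $\mathbb{J}_3$ are taken from \cite{DikLeo} and
\cite{DikGL1}. The structure theory of exotic tori and of pro-finite groups then
reduces the general case to these. The proof given in \S\ref{sect:main} uses
neither the examples nor this reduction. It derives Theorem~\ref{thm:LCA} from a
statement in which compactness plays no role. Recall that a set is
{\em sequentially open} if each sequence converging to one of its points lies in it
eventually.

\begin{Ltheorem}\label{thm:MAP}
An abelian MAP group $G$ has no non-trivial quasi-convex null sequence if and only
if $G[2]$ or $G[3]$ is sequentially open in $G$.
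\end{Ltheorem}

The closest earlier work is the sequel \cite{DikGL3} to \cite{DikGL2}. There,
Dikranjan and Luk\'acs obtained this equivalence for bounded precompact groups and
for minimal groups, and treated $\omega$-bounded groups as well. Their second
problem asks whether it holds for all (locally) precompact groups. Such groups are
MAP, so the answer is affirmative. Theorem~\ref{thm:MAP} also settles the third
problem of \cite{DikGL2}, on infinite cyclic subgroups of $\T$
(Corollary~\ref{cor:circle}). Its substance lies in the next theorem, which is
proved from the definitions in \S\ref{sect:sub}.

\begin{Ltheorem}\label{thm:sub}
Let $G$ be an abelian MAP group. Every null sequence in $G$ whose terms lie outside
$G[2]\cup G[3]$ has a non-trivial quasi-convex subsequence.
\end{Ltheorem}

To prove it, we choose a subsequence $\{x_k\}$ and characters $\chi_n$ for which the
matrix $(\chi_n(x_k))$ is nearly diagonal. Inverting this matrix turns each point of
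the quasi-convex hull into a linear functional on $c_0$ with integer coefficients
and norm less than $2$. Such a functional is zero or, up to sign, a coordinate.

Several of the ingredients have precedents. Signed sums of characters taking the
values $\lfloor q/4\rfloor/q$ are used in \cite{DikGL2} for products of cyclic
groups, where the matrix is exactly diagonal. Choosing points and characters in
turn is the usual way of building Kronecker-type interpolation sets
(cf.~\cite[Chapter~5]{Rudin} and \cite{GraHare}). The passage to a functional on
$c_0$ with integer coefficients is modelled on the known description of the
characters of the group of null sequences in $\T$ (cf.~\cite{DikMarTar}). No result
from these works is assumed.

Since we pass to subsequences, we do not recover the quasi-convexity of the
particular sequences in \cite[Theorems~B and~C]{DikGL2}. Those results are no longer
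needed for Theorem~\ref{thm:LCA}.

\section{Preliminaries: Duality and sequentially open subgroups}
\label{sect:prel}

This section contains all that we need about locally compact groups. The facts in
the next theorem are the only outside results on which we rely, apart from
elementary analysis. They are not used in Theorems~\ref{thm:MAP} and~\ref{thm:sub}.

\begin{theorem}[{\cite[\S\S22--24]{HewRos}, \cite[17.2, 21.1, 24.1]{Fuchs}}]
\label{thm:std}\mbox{}
\begin{itemize}
\item[\rm (a)] Every locally compact abelian group is MAP, and is topologically
isomorphic to $\R^d\times M$, where $d\in\N$ and $M$ has a compact open subgroup.
\item[\rm (b)] A compact abelian group $K$ is the dual of the discrete group
$\widehat K$, and is metrizable if $\widehat K$ is countable. If $N$ is a subgroup of
$\widehat K$ with annihilator $N^\perp\subseteq K$, then the duals of $N^\perp$ and
$K/N^\perp$ are $\widehat K/N$ and $N$, respectively. The dual of a direct sum of
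finite cyclic groups is their product.
\item[\rm (c)] A countable abelian group embeds in a countable divisible one. A
homomorphism from a subgroup of an abelian group $X$ into a divisible group extends
to $X$. An abelian group of finite exponent is a direct sum of cyclic groups.
\end{itemize}
\end{theorem}

Let $K$ be a compact abelian group and $m\ge1$. Then $K/K[m]\cong mK$, and since
$K[m]=(m\widehat K)^\perp$, the dual of this quotient is $m\widehat K$. Thus,
\begin{equation}\label{eq:open}
K[m]\text{ is open in }K
\iff mK\text{ is finite}
\iff m\widehat K\text{ is finite}.
\end{equation}

We also note that a subgroup of a topological group fails to be sequentially open
if and only if some null sequence lies entirely outside it: subtract the limit, and
pass to a subsequence.

\begin{lemma}\label{lemma:seq}
Let $G$ be a locally compact abelian group and $m\ge1$. If $G[m]$ is sequentially
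open, then it contains a compact open subgroup of $G$. In particular, it is open.
\end{lemma}

\begin{proof}
In Theorem~\ref{thm:std}(a) one has $d=0$, since otherwise $\R^d$ would contain a
null sequence outside $G[m]$. So $G$ has a compact open subgroup $K$, and it suffices
to show that $K[m]$ is open in $K$.

Assume that it is not. By (\ref{eq:open}), $\widehat K$ has a countable subgroup $Y$
with $mY$ infinite. Embed $Y$ in a countable divisible group $D$, and extend the
embedding to a homomorphism $f\colon\widehat K\to D$. The compact subgroup
$H=(\ker f)^\perp$ of $K$ has the dual $f(\widehat K)$, which is countable and
contains a copy of $Y$. Hence, $H$ is metrizable, and by (\ref{eq:open}), $H[m]$ is not
open in $H$. Therefore, $H$ contains a null sequence outside $G[m]$, a contradiction.
\end{proof}

\section{Groups that admit a non-trivial quasi-convex null sequence}
\label{sect:main}

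Here we deduce Theorems~\ref{thm:MAP} and~\ref{thm:LCA} from
Theorem~\ref{thm:sub}, whose proof in \S\ref{sect:sub} is independent of this
section. The easy direction is the following translation argument, which Dikranjan
and Luk\'acs used for sequences in $\T$ (cf.~\cite[\S2]{DikGL1}).

\begin{lemma}\label{lemma:23}
A non-trivial quasi-convex null sequence in an abelian topological group $G$ has no
term of order $2$ or $3$.
\end{lemma}

\begin{proof}
Let $S$ be the set attached to the sequence, and suppose that $a\in S$ has order $2$
or $3$. Since $\T_+$ has no element of order $2$ or $3$, each
$\chi\in S^\triangleright$ vanishes at $a$. Thus, $a+S\subseteq Q_G(S)=S$. This is
impossible, because $a+S$ accumulates at $a\ne0$, whereas $S$ accumulates only at $0$.
\end{proof}

\begin{remark*}
The same argument applies to any $a\neq0$ at which all characters vanish. So a group
that is not MAP has no non-trivial quasi-convex null sequence, and
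Theorem~\ref{thm:MAP} covers all the remaining groups.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:MAP}]
If $G[2]$ or $G[3]$ is sequentially open, then every non-trivial null sequence has a
term of order $2$ or $3$, and by Lemma~\ref{lemma:23}, it is not quasi-convex.

If neither is sequentially open, then there are null sequences $\{u_n\}$ and
$\{v_n\}$ with $2u_n\ne0$ and $3v_n\ne0$ for all $n$. One of $u_n$, $v_n$, and
$u_n+v_n$ lies outside $G[2]\cup G[3]$. Indeed, if the first two do not, then
$3u_n=2v_n=0$, and so $2(u_n+v_n)=2u_n\ne0$ and $3(u_n+v_n)=3v_n\ne0$. Picking such an
element for each $n$ gives a null sequence to which Theorem~\ref{thm:sub} applies.
\end{proof}

\begin{corollary}\label{cor:circle}
Every infinite subgroup $H$ of $\T$ has a non-trivial quasi-convex null sequence.
\end{corollary}

\begin{proof}
The group $H$ is MAP, metrizable, and not discrete, so its finite subgroups $H[2]$ and
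$H[3]$ are not sequentially open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LCA}]
Below, $p$ stands for $2$ or $3$.

(i) $\Leftrightarrow$ (ii): Since $G$ is MAP, this follows from
Theorem~\ref{thm:MAP} and Lemma~\ref{lemma:seq}.

(ii) $\Leftrightarrow$ (iii): If $G[p]$ is open, then by Lemma~\ref{lemma:seq}, it
contains a compact open subgroup. The dual of this subgroup is a vector space over
$\Z_p$, so the subgroup has the form $\Z_p^\kappa$. The converse is clear.

Now let $G$ be compact. Then (ii) $\Leftrightarrow$ (v) is part of (\ref{eq:open}),
and (iv) $\Rightarrow$ (v) is clear.

(v) $\Rightarrow$ (iv): If $pG$ is finite, then so is $p\widehat G$, by
(\ref{eq:open}). Thus, $\widehat G$ has finite exponent, and is a direct sum of finite
cyclic groups. As $p\widehat G$ is finite, all but finitely many of the non-zero
summands have order $p$. Hence, $G\cong\Z_p^\kappa\times F$ with $F$ finite.
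\end{proof}

\section{Quasi-convex subsequences of null sequences}
\label{sect:sub}

We prove Theorem~\ref{thm:sub} in two steps: we give a sufficient condition for
quasi-convexity, and then we meet it by thinning out the sequence. We begin with a
property of quasi-convex hulls.

\begin{lemma}\label{lemma:sum}
Let $E\subseteq G$ and $\psi_1,\dots,\psi_r\in\widehat G$. If
$\sum_i|\psi_i(x)|\le\frac14$ for every $x\in E$, then
$\sum_i|\psi_i(y)|\le\frac14$ for every $y\in Q_G(E)$.
\end{lemma}

\begin{proof}
Put $\beta_i=|\psi_i(y)|$. Changing the signs of some $\psi_i$, we may assume that
$\psi_i(y)=\pi(\beta_i)$. Each $\psi_j$ and each $\psi_1+\dots+\psi_j$ belongs to
$E^\triangleright$. So the partial sums $\beta_1+\dots+\beta_j$ grow from $0$ in
steps of at most $\frac14$, and never lie in $(\frac14,\frac34)$. Hence, they never
exceed $\frac14$.
\end{proof}

Let $c_0$ be the Banach space of real null sequences with the supremum norm, and let
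$e_k$ be its unit vectors. A bounded functional $\ell$ on $c_0$ satisfies
$\ell(t)=\sum_k\ell(e_k)t_k$ and $\|\ell\|=\sum_k|\ell(e_k)|$.

\begin{proposition}\label{prop:crit}
Let $\{x_k\}_{k=0}^\infty$ be a null sequence in an abelian MAP group $G$, and let
$\chi_0,\chi_1,\ldots\in\widehat G$. Denote by $a_{kn}$ the representative of
$\chi_n(x_k)$, and put $r_k=\sum_{n\ne k}|a_{kn}|$. If
\begin{equation}\label{eq:dom}
\tfrac17+r_k\le a_{kk}\le\tfrac14-r_k\qquad\text{for every }k\in\N,
\end{equation}
then $\{x_k\}_{k=0}^\infty$ is quasi-convex.
\end{proposition}

\begin{proof}
The absolute row sums of the matrix $A=(a_{kn})$ are at most $\frac14$, and its
columns belong to $c_0$, because $x_k\to0$. So $A$ is an operator on $c_0$ with
$\|A\|\le\frac14$. The $k$-th row of $I-4A$ has the absolute sum
$1-4a_{kk}+4r_k\le\frac37$. By the Neumann series, $A$ is invertible and
$\|A^{-1}\|\le4/(1-\frac37)=7$.

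Put $S=\{0\}\cup\{\pm x_k\mid k\in\N\}$, fix $y\in Q_G(S)$, and let $b_n$ be the
representative of $\chi_n(y)$. Lemma~\ref{lemma:sum}, applied to
$\chi_0,\dots,\chi_r$ for every $r$, gives $\sum_n|b_n|\le\frac14$. Thus,
\[
\ell(t)=\sum_{n}b_n(A^{-1}t)_n
\]
is a linear functional on $c_0$ with $\|\ell\|\le\frac74$. Call $t\in c_0$ a
{\em lift} of $\psi\in\widehat G$ if $\pi(t_k)=\psi(x_k)$ for all $k$. Every character
has a lift, because $x_k\to0$. We claim that
\begin{equation}\label{eq:lift}
\psi(y)=\pi(\ell(t))\qquad\text{whenever $t$ is a lift of $\psi$.}
\end{equation}
Rounding to the nearest integers, write $A^{-1}t=j+u$, where $j$ is a finitely
supported sequence of integers and $\|u\|\le\frac12$. Then $Au=t-Aj$ is a lift of the
character $\rho=\psi-\sum_nj_n\chi_n$, and so $|\rho(x)|\le\|Au\|\le\frac18$ for all
$x\in S$. Lemma~\ref{lemma:sum} with $\psi_1=\psi_2=\rho$ gives
$|\rho(y)|\le\frac18$. Therefore,
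\[
|\psi(y)-\pi(\ell(t))|
=\Bigl|\rho(y)-\pi\Bigl(\sum_nb_nu_n\Bigr)\Bigr|
\le\tfrac18+\tfrac14\cdot\tfrac12=\tfrac14 .
\]
The same bound holds for $m\psi$ and its lift $mt$, for every $m\in\Z$. Since $\T_+$
contains no non-trivial subgroup, (\ref{eq:lift}) follows.

Each $e_k$ is a lift of the zero character, so $\ell(e_k)\in\Z$ by (\ref{eq:lift}).
As $\sum_k|\ell(e_k)|<2$, the functional $\ell$ is $0$, $t\mapsto t_k$, or
$t\mapsto-t_k$ for some $k$. Accordingly, let $z$ be $0$, $x_k$, or $-x_k$. By
(\ref{eq:lift}), $\psi(y)=\psi(z)$ for every $\psi\in\widehat G$. Since $G$ is MAP,
$y=z\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For $x\in G\setminus(G[2]\cup G[3])$, consider the subgroup
$\Tr_x=\{\chi(x)\mid\chi\in\widehat G\}$ of $\T$. As $G$ is MAP, neither $2$ nor $3$
annihilates $\Tr_x$, and so it has at least four elements. We pick a real number
$\theta(x)$ with $\pi(\theta(x))\in\Tr_x$ as follows.
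\begin{itemize}
\item[(a)] If $\Tr_x$ has order $q<30$, put $\theta(x)=\lfloor q/4\rfloor/q$. Since
$q\ge4$, one has $q\le7\lfloor q/4\rfloor$, and so $\theta(x)\in[\frac17,\frac14]$.
\item[(b)] Otherwise, $\Tr_x$ meets every closed arc of length $\frac1{30}$, and we
take $\theta(x)\in[\frac16,\frac15]$.
\end{itemize}

Put $\varepsilon_n=2^{-n}/100$. We construct a subsequence $\{x_n\}$ of the given
sequence and characters $\chi_n$ such that
\begin{equation}\label{eq:near}
|\chi_n(x_n)-\pi(\theta(x_n))|<\varepsilon_n
\quad\text{and}\quad
|\chi_n(x_k)|<\varepsilon_n\ \text{ for all }k\ne n .
\end{equation}
Suppose that $x_k$ and $\chi_k$ have been chosen for $k<n$. Every subset of $\T^n$ is
totally bounded, so there is a finite set $\Phi\subseteq\widehat G$ such that each
character differs from some member of $\Phi$ by less than $\varepsilon_n$ at all of
$x_0,\dots,x_{n-1}$. Because the given sequence is null, it has a term $x_n$, later
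than those already chosen, with
\[
|\varphi(x_n)|<\varepsilon_n\ \text{ for all }\varphi\in\Phi
\quad\text{and}\quad
|\chi_k(x_n)|<\varepsilon_k\ \text{ for all }k<n .
\]
Take $\psi\in\widehat G$ with $\psi(x_n)=\pi(\theta(x_n))$, take $\varphi\in\Phi$
within $\varepsilon_n$ of $\psi$ at $x_0,\dots,x_{n-1}$, and put
$\chi_n=\psi-\varphi$. All the inequalities in (\ref{eq:near}) whose indices are at
most $n$ now hold, and the construction continues.

It remains to check (\ref{eq:dom}) for each $k$. If $x_k$ falls under (a), then the
errors $\chi_k(x_k)-\pi(\theta(x_k))$ and $\chi_n(x_k)$ for $n\ne k$ are elements of
$\Tr_{x_k}$ at distance less than $\frac1{100}$ from $0$, and so they vanish. Thus,
$r_k=0$ and $a_{kk}=\theta(x_k)\in[\frac17,\frac14]$. If $x_k$ falls under (b), then
\[
|a_{kk}-\theta(x_k)|+r_k\le\sum_n\varepsilon_n=\tfrac1{50},
\]
and (\ref{eq:dom}) holds because $\frac16-\frac1{50}>\frac17$ and
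$\frac15+\frac1{50}<\frac14$. By Proposition~\ref{prop:crit}, $\{x_n\}$ is
quasi-convex. It is non-trivial, because its terms are non-zero and converge to $0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ChaMarTar}
M.~J. Chasco, E.~Mart\'{\i}n-Peinador, and V.~Tarieladze.
On Mackey topology for groups.
{\em Studia Math.}, 132(3):257--284, 1999.

\bibitem{DikLeo}
D.~Dikranjan and L.~de~Leo.
Countably infinite quasi-convex sets in some locally compact abelian groups.
{\em Topology Appl.}, 157, 2010.

\bibitem{DikGL1}
D.~Dikranjan and G.~Luk\'acs.
Quasi-convex sequences in the circle and the $3$-adic integers.
ArXiv: 0811.1966, 2008.

\bibitem{DikGL2}
D.~Dikranjan and G.~Luk\'acs.
Locally compact abelian groups admitting non-trivial quasi-convex null sequences.
ArXiv: 0901.0132, 2009.

\bibitem{DikGL3}
D.~Dikranjan and G.~Luk\'acs.
Compact-like abelian groups without non-trivial quasi-convex null sequences.
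ArXiv: 1007.1927, 2010.

\bibitem{DikMarTar}
D.~Dikranjan, E.~Mart\'{\i}n-Peinador, and V.~Tarieladze.
A class of metrizable locally quasi-convex groups which are not Mackey.
ArXiv: 1012.5713, 2010.

\bibitem{Fuchs}
L.~Fuchs.
{\em Infinite abelian groups. Vol.~I}.
Academic Press, New York, 1970.

\bibitem{GraHare}
C.~C. Graham and K.~E. Hare.
{\em Interpolation and Sidon sets for compact groups}.
Springer, New York, 2013.

\bibitem{HewRos}
E.~Hewitt and K.~A. Ross.
{\em Abstract harmonic analysis. Vol.~I}.
Springer, Berlin, second edition, 1979.

\bibitem{Rudin}
W.~Rudin.
{\em Fourier analysis on groups}.
Interscience, New York, 1962.

\bibitem{Vilenkin}
N.~Ya. Vilenkin.
The theory of characters of topological Abelian groups with boundedness given.
{\em Izvestiya Akad. Nauk SSSR. Ser. Mat.}, 15:439--462, 1951.

\end{thebibliography}
}

\end{document}
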